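\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{The Hydrodynamical Limit of the Interacting Quantum Hall System at Every Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the hydrodynamical limit of the current algebra, with error bounds, for exact ground states of Coulomb electrons in a magnetic field. The filling factor and the Landau level mixing are arbitrary. The currents become a free boson in its vacuum, evolving under a current-current hamiltonian. The density becomes Gaussian, with structure factor $q^2l_c^2/2$. No gap is needed: the limit holds for most choices of a weak, slowly varying external field, whose amplitude may vanish in the limit. For a layer of finite thickness it also holds in the uniform system whenever there is a gap.
\end{abstract}
\maketitle

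\section{Introduction}

Much of what is known about long-wavelength motion in quantum Hall systems rests on Kohn's theorem \cite{kohn} and on the projected density algebra of Girvin, MacDonald and Platzman (GMP) \cite{gmp}. Both are built into the Hamiltonian theory of composite fermions \cite{ms}. Starting from that theory, Sreedhar Babu, Shankar and Sivakumar \cite{bss} replaced the density by its mean in the current algebra. They obtained oscillator commutators, a current-current form of the kinetic energy with the unprojected Jain states as vacua, and operators for the two kinds of collective excitation. The error of this replacement was not estimated, and the interaction did not enter the choice of state.

Hydrodynamic theories of the Hall fluid have since been developed much further \cite{wiegmann,abanov,son}, as effective descriptions. On the microscopic side, the magnetoplasmon is understood at strong field \cite{kh}. The law $S(q)\simeq q^2l_c^2/2$ is widely expected. It is usually deduced from Kohn's theorem, recently in references \cite{wu,reddy}, and reference \cite{reddy} tests it numerically in both the liquid and the crystal. That deduction needs an assumption about $q\neq0$, because slow modes can dominate $S(q)$ while leaving the centre of mass alone. For example, all lowest Landau level states of free electrons obey Kohn's theorem, yet they can have $S(q)$ of order one. Gaussian fluctuations have been proved for the filled level \cite{rv} and, through the classical plasma, for the Laughlin wavefunctions \cite{ls,bbny}. Quantum central limit theorems for fluctuation operators \cite{gvv} assume independence or clustering, which is not available here. We know of no earlier proof of the hydrodynamical limit for the exact Coulomb ground states.

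In this paper we give such a proof. We show that at wavevectors of order $\epsilon$ all multi-time correlations of the exponentiated currents and densities are those of a free oscillator. The error is bounded by a power of a number $\eta$, made up of $\epsilon$, the static density response and the static transverse current response (Theorem \ref{t1}). We then bound $\eta$ (Theorem \ref{t2}). For the unscreened $1/r$ interaction, its average over external potentials of amplitude $g$ is at most $C\epsilon^{1/2}/g$, uniformly in the number of electrons. This needs no hypothesis on the phase, so it covers compressible liquids and crystals as well as incompressible states. We also bound $\eta$ in a uniform system with a gap.

The key step is a sum rule which shows that the absence of a Meissner-type response at wavevector $q$ forces the whole current spectrum onto the cyclotron line. We combine it with two known devices: moment inequalities for spectral functions \cite{ps}, and averaging over a small coupling to control fluctuations \cite{aw,itoi}. We use only electron operators, so no Chern-Simons field is needed.

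Section \ref{el} defines the system and bounds its energy. Section \ref{ca} controls the current algebra. Section \ref{th} derives the sum rule, the vacuum property and the current-current dynamics. The collective excitations are treated in section \ref{ce} and the static response in section \ref{sr}. Section \ref{sum} is a summary.

\section{The electronic system}
\label{el}

\subsection{The hamiltonian}

We take $N$ spinless electrons on a square torus of side $L$, in units $\hbar=m=l_c=\omega_c=1$. The flux $L^2/2\pi$ is an integer. The filling factor $\nu=2\pi N/L^2$ lies in a fixed compact subinterval of $(0,\infty)$. The hamiltonian is
\begin{equation}
H=T+\sum_i v(x_i)+V,\qquad T=\frac12\sum_i\pi_i^2,\qquad V=\sum_{i<j}U_d(x_i-x_j).
\end{equation}
Here $\pi=-i\nabla-A-a$ with $\nabla\times A=1$, so that $[\pi_1,\pi_2]=iB$ for the two components, with $B=1+\nabla\times a$. The interaction has Fourier coefficients
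\begin{equation}
\hat U_d(p)=2\pi e^2\,\frac{e^{-d|p|}}{|p|}\quad(p\ne0),\qquad \hat U_d(0)=0 .
\end{equation}
It is the periodic form of $e^2/\sqrt{r^2+d^2}$ with a neutralising background. Any $e^2>0$ and any thickness $d\ge0$ are allowed, and $d=0$ is the bare Coulomb law.

Let $\epsilon\le1$ be a positive integer multiple of $2\pi/L$. We write $u^\perp=(-u_2,u_1)$. The index $\alpha$ labels the modes
\begin{equation}
f_\alpha=\cos(\epsilon k\cdot x)\ \text{or}\ \sin(\epsilon k\cdot x),\qquad \tau_\alpha=f_\alpha\,k^\perp/|k| ,
\end{equation}
where $k\in\mathbb Z^2\setminus\{0\}$ is taken up to sign. The external potentials are
\begin{equation}
\label{ext}
v=g\sum_\alpha c_\alpha\lambda_\alpha f_\alpha,\qquad a=g\sum_\alpha c_\alpha\lambda'_\alpha\tau_\alpha ,
\end{equation}
with $0\le g\le1$ and $|\lambda_\alpha|,|\lambda'_\alpha|\le1$. The fixed numbers $c_\alpha>0$ decay faster than any power of $|k|$. Thus the electric field and $B-1$ are $O(g\epsilon)$, and $g=0$ is the uniform system.

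Fix any finite set $\mathcal K$ of modes, containing the sine and cosine together. A \emph{test function} is a real combination of the $f_\alpha$, $\alpha\in\mathcal K$, with bounded coefficients. A \emph{test field} is such a combination of the $\tau_\alpha$ and $\tau_\alpha^\perp$. Each derivative of a test function or field, or of $v$ or $a$, gives a factor $\epsilon$. We put
\begin{equation}
(u,w)=L^{-2}\!\int u\cdot w,\qquad \sigma(u,w)=L^{-2}\!\int u\times w=(u^\perp,w).
\end{equation}
The constants in $\lesssim$ and $O(\cdot)$ may depend on $e^2$, $d$, the interval of $\nu$, the $c_\alpha$, $\mathcal K$ and the bound on the coefficients. They never depend on $N$, $L$, $\epsilon$, $g$, $\lambda$ or $\lambda'$.

Let $\Psi$ be any normalised ground state and $E$ its energy. Expectations in $\Psi$ are written $\langle\cdot\rangle$. We define
\begin{equation}
G=H-E,\qquad Y=G+N,\qquad \|\Phi\|_\pm=\|(G+1)^{\pm1/2}\Phi\| .
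\end{equation}
Note that $Y\le N(G+1)$. Hardy's inequality holds in two dimensions for odd functions. Hence on antisymmetric functions $V$ is infinitesimally bounded relative to $T$, and $\Psi$ has two square integrable derivatives even when $d=0$.

\subsection{Energy bounds}

Let $\rho_p=\sum_ie^{ip\cdot x_i}$. For $z=d+\frac12$ or $z=d+1$, the difference $U_d-U_z$ is, up to a constant of order $L^{-2}$, the periodisation of
\begin{equation}
\label{sz}
s_z(x)=e^2\int_d^z\frac{\zeta\,d\zeta}{(x^2+\zeta^2)^{3/2}}>0 .
\end{equation}
Since $U_z(0)=O(1)$, we have $V=S_z+F_z+\text{const}$, where the constant is $O(N)$ and
\begin{equation}
S_z=\sum_{i<j}\sum_{n\in\mathbb Z^2}s_z(x_i-x_j+nL),\qquad F_z=\frac1{2L^2}\sum_{p}\hat U_z(p)|\rho_p|^2
\end{equation}
are both non-negative.

To bound $E$ from above, cut the torus into $N$ rectangles of equal area with sides of order one. Put one electron in a smooth bump in each, with a phase adapted to the local gauge. The kinetic energy is $O(N)$. The supports are disjoint and $\hat U_d\ge0$, so the interaction energy is at most the Hartree energy of the total density $n$. Each rectangle is neutral, so $n-N/L^2=\nabla\cdot P$ with $P$ bounded. The Fourier coefficients then obey $|n_p|^2/|p|\le|n_p||P_p|$, and the Hartree energy is $O(L^2)$. Thus $E\lesssim N$, and as quadratic forms,
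\begin{equation}
\label{en}
T+S_z+F_z\lesssim Y .
\end{equation}
In particular, for $0<|p|\lesssim\epsilon$,
\begin{equation}
\label{lln}
|\rho_p|^2\lesssim\epsilon NY,\qquad |\rho_p|\lesssim\epsilon^{1/2}Y .
\end{equation}
These bounds are what justify replacing the density by its mean. They come from the long range of the Coulomb force.

\section{The current algebra}
\label{ca}

\subsection{Commutators of the currents}

With $j(u)=\frac12(u\cdot\pi+\pi\cdot u)$, the smeared density and current are $\rho(f)=\sum_if(x_i)$ and $J(u)=\sum_ij_i(u)$. They obey the standard algebra \cite{ds}
\begin{equation}
\label{alg}
[J(u),\rho(f)]=-i\rho(u\cdot\nabla f),\qquad [J(u),J(w)]=i\rho(B\,u\times w)-iJ([u,w]),
\end{equation}
where $[u,w]=u\cdot\nabla w-w\cdot\nabla u$. We will also need the operator $\rho-\nabla\times J$ of reference \cite{bss}, whose smeared form is
\begin{equation}
Q(f)=\rho(f)+J(\nabla^\perp f).
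\end{equation}
The fluctuation operators are
\begin{equation}
\hat J(u)=\frac{J(u)-\langle J(u)\rangle}{\sqrt N},\qquad
\hat\rho(f)=\frac{\rho(f)-\langle\rho(f)\rangle}{\epsilon\sqrt N},\qquad
\hat Q(f)=\frac{Q(f)-\langle Q(f)\rangle}{\epsilon\sqrt N}.
\end{equation}

We write $O_0(\delta)$ for an operator $R$ with $\|R\Phi\|\lesssim\delta\|\Phi\|_+$, and $O_-(\delta)$ for one with $\|R\Phi\|_-\lesssim\delta\|\Phi\|_+$. The Schwarz inequality and equation (\ref{en}) give $J([u,w])/N=O_0(\epsilon)$ for test fields. With equation (\ref{lln}) we get the oscillator algebra,
\begin{equation}
\label{ccr}
[\hat J(u),\hat J(w)]=i\sigma(u,w)+O_0(\epsilon^{1/2}).
\end{equation}

\subsection{Commutators with the hamiltonian}

Let $X=\rho(f)+J(u)$. The unitary $e^{isX}$ is a smooth change of coordinates times a smooth phase, so it preserves the Sobolev spaces. We write $O'=i[X,O]$. Commutators with $H$ are understood as derivatives in $s$ of the transformed quadratic form.

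Put $y=\nabla f+Bu^\perp$, and let $b=1,2$ label components. The one-particle version of equation (\ref{alg}) gives
\begin{equation}
\label{pi}
\pi_b'=-y_b-j(\partial_bu),\qquad \pi_b''=-u\cdot\nabla y_b+y\cdot\partial_bu-j([u,\partial_bu]).
\end{equation}
Summing over particles and over $b$,
\begin{equation}
\label{tt}
T'=\sum\tfrac12\{\pi_b,\pi_b'\},\qquad T''=\sum\left(\pi_b'\pi_b'+\tfrac12\{\pi_b,\pi_b''\}\right).
\end{equation}
On functions of the positions, the prime acts as $D=\sum_iu(x_i)\cdot\nabla_i$.

We now estimate $DV$ and $D^2V$ for a test field $u$. Bounds of this kind are familiar in the classical Coulomb gas \cite{ls}. Take $z=d+1$. Equation (\ref{sz}) gives $|\nabla^ns_z|\lesssim s_z/|x|^n$. The fields $u$ and $u\cdot\nabla u$ have Lipschitz constants $O(\epsilon)$ and $O(\epsilon^2)$. Therefore
\begin{equation}
|D^nS_z|\lesssim\epsilon^nS_z,\qquad n=1,2 .
\end{equation}

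For the long range part, write $u=\sum_ku_ke^{ik\cdot x}$, a finite sum over $0<|k|\lesssim\epsilon$. Let $K(p)=p\,\hat U_z(p)$. From $D\rho_p=i\sum_k(p\cdot u_k)\rho_{p+k}$ we find
\begin{align}
DF_z&=L^{-2}\sum_{k,p}\gamma_k(p)\,\rho_p\rho_{k-p},&
\gamma_k(p)&=\tfrac i2u_k\cdot[K(p-k)-K(p)],\\
D^2F_z&=L^{-2}\sum_{k,l,p}\gamma_{kl}(p)\,\rho_p\rho_{k+l-p},&
\gamma_{kl}(p)&=iu_l\cdot[(p-l)\gamma_k(p-l)-(p-k)\gamma_k(p)].
\end{align}
The function $K$ is bounded, and $|\nabla^nK|\lesssim e^{-z|p|}(1+1/|p|)^n$. We use the first fact for $|p|\lesssim\epsilon$, and the second with the mean value theorem for larger $p$. This gives
\begin{equation}
|\gamma_k(p)|\lesssim\epsilon\,\frac{e^{-(d+1/2)|p|}}{|p|+\epsilon},\qquad
|\gamma_{kl}(p)|\lesssim\epsilon^2\,\frac{e^{-(d+1/2)|p|}}{|p|+\epsilon}.
\end{equation}
By $2|\rho_p\rho_{p'}|\le|\rho_p|^2+|\rho_{p'}|^2$, the terms of $D^nF_z$ in which both momenta are non-zero add up to $O(\epsilon^nF_{d+1/2})$.

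Finitely many terms contain $\rho_0=N$. In $DF_z$ they are $O(|\rho_k|)$, which is $O(\epsilon^{1/2}Y)$. In $D^2F_z$ they are $O(\epsilon N)$. If $\nabla\cdot u=0$ they vanish, because $k\cdot u_k=0$ makes $\gamma_k(0)$, $\gamma_k(k)$, $\gamma_{kl}(0)$ and $\gamma_{kl}(k+l)$ zero. Altogether,
\begin{equation}
\label{dv}
|DV|\lesssim\epsilon^{1/2}Y,\qquad |D^2V|\lesssim\epsilon Y,\qquad |D^2V|\lesssim\epsilon^2Y\ \text{ if }\nabla\cdot u=0 .
\end{equation}

For $X=J(u)$ we have $y=u^\perp+O(\epsilon)$, and the potential $v$ contributes $O(\epsilon N)$. Equations (\ref{pi}), (\ref{tt}) and (\ref{dv}) then give, as quadratic forms,
\begin{align}
i[H,J(u)]&=J(u^\perp)+O(\epsilon^{1/2}Y),\label{c1}\\
[J(u),[H,J(u)]]&=\rho(|u|^2)+O(\epsilon Y).\label{c2}
\end{align}
For $X=Q(f)$, the field $u=\nabla^\perp f$ is $\epsilon$ times a divergence-free test field, and $y=(1-B)\nabla f=O(\epsilon^2)$. The coefficients in $\pi'$ are now $O(\epsilon^2)$, those in $\pi''$ are $O(\epsilon^4)$, and $(u\cdot\nabla)^2v=O(\epsilon^4)$. Hence
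\begin{equation}
\label{c3}
[Q(f),[H,Q(f)]]=O(\epsilon^4Y).
\end{equation}

\subsection{Coherent states}

Define the displacement operators $W(u)=e^{i\hat J(u)}$. Let $h(s)=\|W(su)\Phi\|_+^2$. Equation (\ref{c2}) gives $|d^2h/ds^2|\le Ch$. If $M$ is the maximum of $h$ on $[-s_0,s_0]$, then on that interval
\begin{equation}
h(s)\le h(s)+h(-s)\le2h(0)+Cs_0^2M .
\end{equation}
Choosing $Cs_0^2=\frac12$ gives $M\le4h(0)$. By iteration and duality,
\begin{equation}
\label{wb}
\|W(u)\Phi\|_\pm\lesssim\|\Phi\|_\pm .
\end{equation}

We may therefore integrate the commutator estimates. Equation (\ref{ccr}) gives
\begin{equation}
\label{shift}
W(-u)\hat J(w)W(u)=\hat J(w)+\sigma(u,w)+O_0(\epsilon^{1/2}).
\end{equation}
By this relation, the $s$ derivative of $W(-su-sw)W(su)W(sw)$ is $-is\sigma(u,w)$ times the same product, plus $O_0(\epsilon^{1/2})$. So
\begin{equation}
\label{weyl}
W(u)W(w)=e^{-i\sigma(u,w)/2}\,W(u+w)+O_0(\epsilon^{1/2}).
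\end{equation}
Finally, Taylor's formula with equations (\ref{c2}) and (\ref{lln}) gives
\begin{equation}
\label{wg}
W(-u)GW(u)=G+i[G,\hat J(u)]+\tfrac12(u,u)+O_-(\epsilon^{1/2}).
\end{equation}

\section{The hamiltonian and ground state}
\label{th}

\subsection{A sum rule}

For a hermitian operator $X$, define the oscillator strength and the static susceptibility by
\begin{equation}
m(X)=\|G^{1/2}X\Psi\|^2=\tfrac12\langle[X,[H,X]]\rangle,\qquad
\chi(X)=\|G^{-1/2}(X-\langle X\rangle)\Psi\|^2 .
\end{equation}
We set $\chi(X)=\infty$ if $(X-\langle X\rangle)\Psi$ is not orthogonal to all ground states. The static density response and the static transverse current response, including its diamagnetic term, are
\begin{equation}
\kappa_\alpha=\frac{\chi(\rho(f_\alpha))}N,\qquad
\mu_\alpha=\frac{\chi(J(\tau_\alpha))-\frac12\langle\rho(|\tau_\alpha|^2)\rangle}N .
\end{equation}
Physically, $\mu_\alpha$ is proportional to $q^2$ times the orbital magnetic susceptibility. Our small parameter is
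\begin{equation}
\label{eta}
\eta=\epsilon+\sum_{\alpha\in\mathcal K}(\kappa_\alpha+|\mu_\alpha|).
\end{equation}

Consider the vector which measures the departure from pure cyclotron motion,
\begin{equation}
\label{r}
r(u)=iG\hat J(u)\Psi-\hat J(u^\perp)\Psi .
\end{equation}
Whenever $\chi(J(u^\perp))$ is finite, expanding the square gives
\begin{align}
\|G^{-1/2}r(u)\|^2&=m(\hat J(u))+\chi(\hat J(u^\perp))+i\langle[\hat J(u),\hat J(u^\perp)]\rangle\nonumber\\
&=\chi(\hat J(u^\perp))-\frac{\langle\rho(|u|^2)\rangle}{2N}+O(\epsilon).\label{rule}
\end{align}
The second line follows from equations (\ref{alg}) and (\ref{c2}), with $u\times u^\perp=|u|^2$.

There are two cases. If $u=\tau_\alpha$, then $u^\perp=\nabla\phi$ is a gradient. The continuity equation $J(\nabla\phi)\Psi=iG\rho(\phi)\Psi$ gives
\begin{equation}
\chi(J(\nabla\phi))=m(\rho(\phi))=\tfrac12\langle\rho(|\nabla\phi|^2)\rangle ,
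\end{equation}
so the right side of equation (\ref{rule}) is $O(\epsilon)$. If instead $u^\perp=\tau_\alpha$, then
\begin{equation}
\label{mu}
\|G^{-1/2}r(u)\|^2=\mu_\alpha+O(\epsilon),\qquad\text{and hence}\qquad\mu_\alpha\ge-C\epsilon .
\end{equation}
These two kinds of field span the test fields, and $r$ is linear. So for every test field,
\begin{equation}
\label{key}
\|G^{-1/2}r(u)\|^2\lesssim\eta .
\end{equation}
From here to the end of section \ref{ce} we assume $\eta\le1$.

\subsection{The ground state}

Let $\mathcal A(u)=\hat J(u)+i\hat J(u^\perp)$. Applying equation (\ref{r}) to $u$ and to $u^\perp$, we get
\begin{equation}
\label{ladder}
(G+1)\mathcal A(u)\Psi=-ir(u)+r(u^\perp),\qquad (G-1)\mathcal A^\dagger(u)\Psi=-ir(u)-r(u^\perp).
\end{equation}
Since $(\omega+1)^2/\omega\ge4$ for $\omega>0$, equation (\ref{key}) implies
\begin{equation}
\label{vac}
\|\mathcal A(u)\Psi\|^2\lesssim\eta .
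\end{equation}
The interacting ground state is thus an approximate vacuum of the current oscillators, however strongly the Landau levels are mixed.

This fixes the whole distribution of the current. Let $\varphi(s)=\langle W(su)\rangle$, so that $d\varphi/ds=\frac i2\langle\{\hat J(u),W(su)\}\rangle$. In both the bra and the ket, replace $\hat J(u)\Psi$ by $-i\hat J(u^\perp)\Psi$, using equation (\ref{vac}). Then equation (\ref{shift}) gives
\begin{equation}
\frac{d\varphi}{ds}=-\tfrac12\langle[\hat J(u^\perp),W(su)]\rangle+O(\eta^{1/2})=-\tfrac s2(u,u)\,\varphi+O(\eta^{1/2}).
\end{equation}
Integrating,
\begin{equation}
\label{gauss}
\langle W(u)\rangle=e^{-(u,u)/4}+O(\eta^{1/2}).
\end{equation}

\subsection{Current-current form of the hamiltonian}

Let $u_t=u\cos t+u^\perp\sin t$ and $\Phi_t=W(u_t)\Psi$. We show that $\Phi_t$ nearly solves the Schr\"odinger equation. By Duhamel's formula and equation (\ref{shift}),
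\begin{align}
\partial_t\Phi_t&=iW(u_t)\int_0^1W(-su_t)\hat J(u_t^\perp)W(su_t)\Psi\,ds\nonumber\\
&=iW(u_t)\left[\hat J(u_t^\perp)+\tfrac12(u,u)+O_0(\epsilon^{1/2})\right]\Psi .
\end{align}
On the other hand, equations (\ref{wg}) and (\ref{r}) give
\begin{equation}
iG\Phi_t=iW(u_t)\left[\hat J(u_t^\perp)+\tfrac12(u,u)+O_-(\epsilon^{1/2})\right]\Psi+iW(u_t)r(u_t).
\end{equation}
By equations (\ref{wb}) and (\ref{key}), $\|\partial_t\Phi_t-iG\Phi_t\|_-\lesssim\eta^{1/2}$.

The evolution $e^{itG}$ preserves both norms $\|\cdot\|_\pm$. So the difference $e^{itG}\Phi_0-\Phi_t$ is $O(|t|\eta^{1/2})$ in $\|\cdot\|_-$, and it is $O(1)$ in $\|\cdot\|_+$. Since $\|\Phi\|^2\le\|\Phi\|_+\|\Phi\|_-$,
\begin{equation}
\label{dyn}
\|e^{itG}W(u)\Psi-W(u_t)\Psi\|\lesssim|t|^{1/2}\eta^{1/4}.
\end{equation}

The motion $u\to u_t$ is $\mathcal A\to e^{-it}\mathcal A$. In the oscillator algebra it is generated by
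\begin{equation}
\label{heff}
H_{\rm eff}=\int d^2x\,\mathcal J^\dagger\mathcal J,\qquad
\mathcal J=\frac{J_1+iJ_2}{\sqrt{2\bar\rho}},\qquad[\mathcal J(x),\mathcal J^\dagger(x')]=\delta^2(x-x'),
\end{equation}
where $\bar\rho=\nu/2\pi$. This is the form that reference \cite{bss} proposed for the kinetic energy. Equation (\ref{dyn}) shows that it governs the currents under the full interacting hamiltonian, for times $|t|\ll\eta^{-1/2}$.

\section{Collective excitations}
\label{ce}

\subsection{Inter-Landau level excitations}

Let $dn_u(\omega)$ be the spectral measure of $G$ in the vector $\hat J(u)\Psi=\frac12(\mathcal A+\mathcal A^\dagger)\Psi$. Equations (\ref{ladder}) and (\ref{key}), with $|\omega-1|\le\omega+1$, give
\begin{equation}
\label{line}
\int\frac{(\omega-1)^2}{\omega}\,dn_u(\omega)\lesssim\eta .
\end{equation}
By equation (\ref{ccr}), $\langle[\mathcal A,\mathcal A^\dagger]\rangle=2(u,u)+O(\epsilon^{1/2})$. With equation (\ref{vac}), the total weight is therefore
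\begin{equation}
\label{var}
\|\hat J(u)\Psi\|^2=\tfrac12(u,u)+O(\eta^{1/2}).
\end{equation}
So $\mathcal A^\dagger$ creates a magnetoplasmon, within $O(\eta^{1/2})$ of the cyclotron frequency. This is Kohn's theorem at non-zero wavevector, with an error bound.

\subsection{Lowest Landau level excitations}

The operator $Q(f)$ is the guiding centre density $\sum_if(x_i-\pi_i^\perp)$ to first order in gradients. For $a=0$, equation (\ref{alg}) gives
\begin{equation}
[Q(f_1),Q(f_2)]=-iQ(\nabla f_1\times\nabla f_2).
\end{equation}
The long-wavelength GMP algebra found in reference \cite{bss} is thus exact for $Q$, a fact known from later work \cite{son,du}. What we need is the size of the fluctuations of $Q$.

Let $\xi=\epsilon^{-1}\nabla^\perp f$. This is a combination of the $\tau_\alpha$, and $\hat Q(f)=\hat\rho(f)+\hat J(\xi)$. Equation (\ref{c3}) gives $m(\hat Q)\lesssim\epsilon^2$. Also $\chi(\hat Q)\le2\chi(\hat\rho)+2\chi(\hat J(\xi))\lesssim\eta/\epsilon^2+1$. The Schwarz inequality then yields
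\begin{equation}
\label{q}
\|\hat Q(f)\Psi\|^2\le\left[m(\hat Q)\chi(\hat Q)\right]^{1/2}\lesssim\eta^{1/2}.
\end{equation}
The guiding centre modes may be gapless, but they carry a vanishing fraction of the density fluctuations.

They also decouple from the currents. By equation (\ref{alg}),
\begin{equation}
[\hat Q(f),\hat J(u)]=-\frac i{\epsilon N}\left[\rho\big((B-1)u\cdot\nabla f\big)+J([\nabla^\perp f,u])\right]=O_0(\epsilon).
\end{equation}
Integrating this with equation (\ref{wb}) gives $\|\hat Q(f)W(u)\Psi\|\lesssim\eta^{1/4}$. The flow of $\xi$ preserves $f$, so $\hat\rho(f)$ and $\hat J(\xi)$ commute, and $e^{i\hat\rho(f)}=W(-\xi)e^{i\hat Q(f)}$. Therefore
\begin{equation}
\label{repl}
\left\|\left(e^{i\hat\rho(f)}-W(-\xi)\right)W(u)\Psi\right\|\lesssim\eta^{1/4}.
\end{equation}

\subsection{Correlation functions}

Let each of $X_1,\dots,X_n$ be either a current $\hat J(u_j)$ or a density $\hat\rho(f_j)$. In the second case put $u_j=-\epsilon^{-1}\nabla^\perp f_j$. Let $X_j(t)=e^{itH}X_je^{-itH}$ and $z_j=u_j\cos t_j+u_j^\perp\sin t_j$.

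Apply $e^{it_jG}e^{iX_j}e^{-it_jG}$ to a vector $W(w)\Psi$. We use in turn equations (\ref{dyn}), (\ref{repl}) if $X_j$ is a density, (\ref{weyl}), and (\ref{dyn}) again. The result is $e^{-i\sigma(z_j,w)/2}W(z_j+w)\Psi$, with an error $O((1+|t_j|)^{1/2}\eta^{1/4})$ in norm. All the operators are unitary, so the errors add when this step is repeated for $j=n,\dots,1$. Equation (\ref{gauss}) evaluates the final expectation.

The density variance follows from equations (\ref{var}) and (\ref{q}). For the $f$-sum rule, note that $\omega\lesssim\theta^{-2}(\omega-1)^2/\omega$ when $|\omega-1|\ge\theta$ and $0<\theta\le1$. We apply this to equation (\ref{line}), and use $\hat\rho=\hat Q-\hat J(\xi)$ with $m(\hat Q)\lesssim\epsilon^2$. We have proved the following.

\begin{theorem}
\label{t1}
Let $\Psi$ be a ground state with $\eta\le1$, and put $z=\sum_jz_j$. Then
\begin{equation}
\left|\left\langle e^{iX_1(t_1)}\cdots e^{iX_n(t_n)}\right\rangle-\exp\Big[-\frac14(z,z)-\frac i2\sum_{j<l}\sigma(z_j,z_l)\Big]\right|\le C_n\big(1+\max_j|t_j|\big)^{1/2}\eta^{1/4}.
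\end{equation}
The exponential is the vacuum correlation function of the hamiltonian (\ref{heff}). For $q=\epsilon k$ with $k$ in $\mathcal K$, the connected structure factor is
\begin{equation}
S(q)=\frac{\langle|\rho_q|^2\rangle-|\langle\rho_q\rangle|^2}N=\frac{q^2}2\left(1+O(\eta^{1/4})\right).
\end{equation}
For $0<\theta\le1$, the fraction of the $f$-sum rule carried by frequencies with $|\omega-1|\ge\theta$ is $O(\eta/\theta^2)$.
\end{theorem}

In particular, as $\eta\to0$, the linear statistic $\sum_if(x_i)$ is asymptotically Gaussian with variance $\frac\nu{4\pi}\int|\nabla f|^2$. This is the Gaussian free field law of references \cite{rv,ls,bbny}, here for the exact ground state.

\section{The static response}
\label{sr}

It remains to show that $\eta$ is small.

\subsection{Weak external fields}

Take $g>0$, and let the $\lambda_\alpha$, $\lambda'_\alpha$ in equation (\ref{ext}) be independent and uniform on $[-1,1]$. Vary one of them, say $\lambda$, with the others fixed. Then $H$ is an analytic family with compact resolvent \cite{kato}, so $E(\lambda)$ is the minimum of finitely many analytic branches on $[-1,1]$. Away from finitely many points, all the lowest branches coincide identically. At the exceptional points $dE/d\lambda$ can only jump downwards. The integral over the regular points therefore satisfies
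\begin{equation}
\label{av}
-\int_{-1}^1\frac{d^2E}{d\lambda^2}\,d\lambda\le2\sup\left|\frac{dE}{d\lambda}\right| .
\end{equation}

At a regular point the degeneracy is not lifted at any order. So perturbation theory gives, for every ground state,
\begin{align}
\frac{\partial E}{\partial\lambda_\alpha}&=gc_\alpha\langle\rho(f_\alpha)\rangle,&
\frac{\partial^2E}{\partial\lambda_\alpha^2}&=-2g^2c_\alpha^2N\kappa_\alpha,\\
\frac{\partial E}{\partial\lambda'_\alpha}&=-gc_\alpha\langle J(\tau_\alpha)\rangle,&
\frac{\partial^2E}{\partial\lambda_\alpha'^2}&=-2g^2c_\alpha^2N\mu_\alpha .
\end{align}
In particular, for almost every choice of the potentials, $\eta$ is finite and the same for all ground states.

Both first derivatives are $O(g\epsilon^{1/2}N)$. For the density this is equation (\ref{lln}). For the current it is the balance of forces: take the expectation of equation (\ref{c1}) with $u^\perp=\tau_\alpha$, where the left side vanishes.

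By equation (\ref{av}), the averages of $\kappa_\alpha$ and $\mu_\alpha$ are at most $C\epsilon^{1/2}/g$. The lower bound in equation (\ref{mu}) gives $|\mu_\alpha|\le\mu_\alpha+C\epsilon$. Hence
\begin{equation}
\label{avg}
\mathbb E\,\eta\lesssim\epsilon^{1/2}/g .
\end{equation}

\subsection{The uniform system with a gap}

Now take $g=0$, $d>0$ and $\epsilon^2L\le1$. Suppose that the neutral excitations at the test wavevectors cost at least $\Delta$. Precisely, suppose that all the vectors $\hat\rho(f)\Psi$ and $\hat J(u)\Psi$ lie in the spectral subspace $G\ge\Delta$. Then $\kappa_\alpha\le m(\rho(f_\alpha))/N\Delta^2\lesssim\epsilon^2/\Delta^2$.

By equations (\ref{pi}) and (\ref{tt}), $r(u)=(R-\langle R\rangle)\Psi/\sqrt N$, where
\begin{equation}
R=\Theta-DV,\qquad\Theta=\sum_i\vartheta_i,\qquad\vartheta=\tfrac12\sum_b\{\pi_b,j(\partial_bu)\}.
\end{equation}
The gap gives
\begin{equation}
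\label{gap}
\|G^{-1/2}r(u)\|^2\le\frac{m(R)}{N\Delta^2}\le\frac{2m(\Theta)+2m(DV)}{N\Delta^2}.
\end{equation}

We first need some second moments. For $d>0$ the potential, and so $\Psi$, is smooth. A dyadic decomposition of $\hat U_d$ and Poisson summation give $|\nabla^nU_d(x)|\lesssim(1+|x|)^{-1-n}$ for $n\ge1$, with $|x|$ the distance on the torus. Let $Z=N+S_{d+1}+F_{d+1}$, which differs from $V$ by a constant. Then $(T+Z)\Psi=E_1\Psi$ with $E_1\lesssim N$. Taking the squared norm and integrating by parts,
\begin{equation}
\label{mom}
\|T\Psi\|^2+\|Z\Psi\|^2+\sum_i\int Z|\pi_i\Psi|^2=E_1^2+\tfrac12\sum_i\langle\nabla_i^2V\rangle\lesssim N^2 .
\end{equation}
Divide the torus into cells of size of order one, with occupation numbers $n_c$. The function $s_{d+1}$ is bounded below at such distances, so $\sum_cn_c^2\lesssim Z$. For $M_i=\sum_j(1+|x_i-x_j|)^{-2}$ it follows that
\begin{equation}
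\max_iM_i\lesssim Z^{1/2}\log L,\qquad\sum_iM_i\lesssim Z\log L .
\end{equation}

Since $|u(x_i)-u(x_j)|\lesssim\epsilon|x_i-x_j|$, we have $|\nabla_iDV|\lesssim\epsilon M_i$. Thus
\begin{equation}
m(DV)=\tfrac12\sum_i\langle|\nabla_iDV|^2\rangle\lesssim\epsilon^2N^{3/2}\log^2L .
\end{equation}

For $m(\Theta)$ we count powers. The operator $\vartheta$ has degree two in $\pi$, with coefficients $O(\epsilon)$. Commuting two components of $\pi$ lowers the degree by two. Commuting $\pi$ with a coefficient lowers the degree by one and gives a factor $\epsilon$. So $[\vartheta,[\pi^2,\vartheta]]$ has degree at most four. Its coefficients are $O(\epsilon^4)$ in degree four, $O(\epsilon^3)$ in degree three and $O(\epsilon^2)$ in lower degrees. Now $\sum_i\|\pi_i\Psi\|^2\lesssim N$ and $\sum_i\|\pi_i^2\Psi\|^2\le4\|T\Psi\|^2\lesssim N^2$. The kinetic energy therefore contributes to $m(\Theta)$ at most a constant times
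\begin{equation}
\epsilon^4N^2+\epsilon^3N^{3/2}+\epsilon^2N\lesssim\epsilon^2N^{3/2}.
\end{equation}
Each pair contributes $[\vartheta_i+\vartheta_j,[U_d(x_i-x_j),\vartheta_i+\vartheta_j]]$. This has degree at most two, and every term contains a derivative of $U_d$. Its coefficients and their derivatives are $O(\epsilon^2(1+|x_i-x_j|)^{-2})$. After one integration by parts, equation (\ref{mom}) and the Schwarz inequality bound the sum over pairs by a constant times
\begin{equation}
\epsilon^2\sum_i\int M_i\left(|\pi_i\Psi|^2+|\Psi|^2\right)\lesssim\epsilon^2N^{3/2}\log L .
\end{equation}

Inserting these bounds in equations (\ref{gap}) and (\ref{mu}) controls $\mu_\alpha$. Together with equation (\ref{avg}), this proves the following.

\begin{theorem}
\label{t2}
Let the filling factor lie in any fixed compact subinterval of $(0,\infty)$, and let $e^2>0$.

(a) For $d\ge0$ and the random potentials (\ref{ext}) with $0<g\le1$, we have $\mathbb E\,\eta\le C\epsilon^{1/2}/g$, uniformly in the size of the system.

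(b) For $d>0$, $g=0$ and $\epsilon^2L\le1$, a gap $\Delta$ at the test wavevectors implies $\eta\le C(\epsilon+\Delta^{-2}\epsilon^2L\log^2L)$.
\end{theorem}

For example, take $g=\epsilon^{1/4}$ in (a), so that the potentials themselves vanish in the limit. By Markov's inequality, $\eta\le\epsilon^{1/8}$ outside a set of probability $O(\epsilon^{1/8})$. The bound is uniform in $L$, so the thermodynamic limit may be taken before $\epsilon\to0$ or together with it. In (b), at the longest wavelengths $\epsilon=2\pi/L$, any gap $\Delta\gg L^{-1/2}\log L$ is enough.

\section{Summary}
\label{sum}

We have derived the hydrodynamical limit of the quantum Hall current algebra from the interacting hamiltonian. The currents form an oscillator algebra, the exact ground state is its vacuum, and the dynamics is that of the current-current hamiltonian. The magnetoplasmon exhausts the $f$-sum rule. The operator $\rho-\nabla\times J$, which obeys the long-wavelength GMP algebra, decouples and has negligible fluctuations. As a result the density is Gaussian, with $S(q)\simeq q^2/2$. For most weak external fields these statements hold at every filling factor, for the bare Coulomb interaction, with arbitrary Landau level mixing and no assumption about the phase.

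For the exactly uniform system our result is conditional. It requires either that $\eta$ be small, or a gap and a non-zero thickness. We have not proved that gap, and we have not bounded $\eta$ for a uniform gapless system. The exponents in the error terms are not claimed to be optimal.

\begin{thebibliography}{99}
\bibitem{kohn} W. Kohn, Phys. Rev. {\bf 123}, 1242 (1961).
\bibitem{gmp} S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B {\bf 33}, 2481 (1986).
\bibitem{ms} G. Murthy and R. Shankar, Rev. Mod. Phys. {\bf 75}, 1101 (2003).
\bibitem{bss} D. Sreedhar Babu, R. Shankar and M. Sivakumar, arXiv:cond-mat/0107270.
\bibitem{wiegmann} P. B. Wiegmann, arXiv:1305.6893 and arXiv:1309.5992.
\bibitem{abanov} A. G. Abanov, arXiv:1212.0461.
\bibitem{son} D. T. Son, arXiv:1306.0638 and arXiv:1907.07187.
\bibitem{kh} C. Kallin and B. I. Halperin, Phys. Rev. B {\bf 30}, 5655 (1984).
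\bibitem{wu} X.-C. Wu, K.-L. Cai, M. Cheng and P. Kumar, arXiv:2408.16057.
\bibitem{reddy} A. P. Reddy and L. Fu, arXiv:2508.21000.
\bibitem{rv} B. Rider and B. Vir\'ag, Int. Math. Res. Not. {\bf 2007}, rnm006 (2007).
\bibitem{ls} T. Lebl\'e and S. Serfaty, Geom. Funct. Anal. {\bf 28}, 443 (2018).
\bibitem{bbny} R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau, arXiv:1609.08582.
\bibitem{gvv} D. Goderis, A. Verbeure and P. Vets, Probab. Theory Relat. Fields {\bf 82}, 527 (1989); D. Goderis and P. Vets, Commun. Math. Phys. {\bf 122}, 249 (1989).
\bibitem{ps} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. {\bf 85}, 377 (1991).
\bibitem{aw} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).
\bibitem{itoi} C. Itoi, arXiv:1811.04386.
\bibitem{ds} R. F. Dashen and D. H. Sharp, Phys. Rev. {\bf 165}, 1857 (1968).
\bibitem{du} Y.-H. Du, U. Mehta, D. X. Nguyen and D. T. Son, SciPost Phys. {\bf 12}, 050 (2022).
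\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chapter VII.
\end{thebibliography}

\end{document}
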